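\documentclass[11pt,oneside]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\bP}{\mathbb P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\sq}{\mathsf q}
\newcommand{\sF}{\mathsf F}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\disc}{disc}

\title{The integral cohomology ring of hyper-K\"ahler manifolds of OG$10$ type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the ring $H^*(Z,\Z)/\mathrm{torsion}$ of a hyper-K\"ahler manifold $Z$ of OG10 type, whose rank is the Euler number $176{,}904$. It is generated by $H^2$, by $c_2(Z)/2$, and by the monodromy translates of six explicit classes.
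\end{abstract}

\maketitle

\section{Introduction}
Among the known hyper-K\"ahler manifolds, the Hilbert schemes of points on $K3$ surfaces have the best understood topology. Their cup product was computed by Lehn and Sorger \cite{LS03}, and their integral cohomology by Qin and Wang \cite{QW} and Markman \cite{Mar}. Less is known for a manifold $Z$ deformation equivalent to O'Grady's tenfold \cite{OG}. Its Euler number is $176{,}904$, by Mozgovoy \cite{Moz} and by Hulek, Laza and Sacc\`a \cite{HLS}. De Cataldo, Rapagnetta and Sacc\`a \cite{dCRS} refined this to the Hodge numbers, showing that the odd Betti numbers vanish. Green, Kim, Laza and Robles \cite{GKLR} then decomposed $H^*(Z,\Q)$ under the Looijenga--Lunts--Verbitsky (LLV) algebra. Thus the Euler number is the rank of the ring
\[H^*:=H^*(Z,\Z)/\mathrm{torsion}.\]
Over the integers, one knows the lattice $H^2$ \cite{Rap}, its monodromy group \cite{Ono}, and the absence of $p$-torsion for $p>10$ \cite{FHL}. In this paper we determine the ring $H^*$ itself.

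To name the generators, take for $Z$ the resolution of the moduli space of sheaves with Mukai vector $(2,0,-2)$ on a $K3$ surface $S$. Its exceptional divisor lies over $\Sym^2X$, where $X=S^{[2]}$. Let $\omega\in H^6$ be the class of the preimage of the diagonal. For $u,v\in H^*(X,\Z)$, let $\Phi(u,v)\in H^*$ be obtained by pulling $u\otimes v+v\otimes u$ back to the exceptional divisor and pushing it forward to $Z$. On $X$ we use half the Hilbert--Chow divisor, $\delta$, the class $s$ of the subschemes through a given point, and $t=(a_0^2+a_0\delta)/2$, where $a_0\in H^2(S,\Z)$ is primitive and isotropic. Finally, let $[P]\in H^{10}$ be a parallel transport of the class of a Lagrangian $\bP^5$, for instance the zero section of the fibration of \cite{LSV}.

\begin{thm}\label{main}
Let $Z$ be a hyper-K\"ahler manifold of OG10 type. The classes $c_2(Z)/2$ and $\omega/4$ are integral. The ring $H^*(Z,\Z)/\mathrm{torsion}$ is generated by $H^2$, by $c_2(Z)/2$, and by the monodromy translates of
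\[
\omega/4,\ \Phi(s,1)\in H^6,\qquad \Phi(s,\delta)\in H^8,\qquad \Phi(s,t),\ \Phi(s,s),\ [P]\in H^{10}.
\]
In particular $H^4=\Sym^2H^2+\Z\,c_2(Z)/2$. After inverting $10$, the ring is generated by $H^2$ and the translates of $\omega$.
\end{thm}

Section \ref{secmodel} expresses these classes, their translates and their products as tensors on $H^2$. The theorem therefore identifies $H^*$ with an explicit subring of an explicit $\Q$-algebra. We make no claim about the torsion subgroup, and the proof needs no assumption on it.

The method is to show that the subring generated by the listed classes already satisfies Poincar\'e duality. We do this one prime at a time. Odd primes are treated in Section \ref{secodd}. The prime $2$, treated in Section \ref{sectwo}, is the hardest. There, restriction to the translates of $P$ turns cohomology classes into integer-valued polynomials on a quadric, and we control those by a theorem of Wilson \cite{Wil} on inclusion matrices.

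The closest earlier result is Markman's theorem \cite{Mar} on integral generators for smooth moduli spaces of stable sheaves. He expresses the diagonal through a universal class, and O'Grady's resolution carries no such class. We borrow his K\"unneth argument only to prove that $c_2(Z)$ is even. Our proof that $4$ divides $\omega$ is modelled on the classical fact that an even set of nodes has cardinality divisible by $4$, and it uses a Brauer class as in \cite{AM}. For the description of the Verbitsky component used below see \cite{Tae}. For earlier computations of classes of Lagrangian projective spaces see \cite{HT,Song}.

\section{O'Grady's construction of OG$10$ and intersection numbers}\label{secmodel}

\subsection{Preliminaries}
Let $\Lambda=H^2$ and $V=\Lambda_\Q$, with Beauville--Bogomolov form $(\,,)$, and put $q(a)=(a,a)$. Let $\sF(a_1\cdots a_{2k})$ be the sum of $\prod(a_i,a_j)$ over all perfect matchings. By \cite{Rap}, $\Lambda\cong U^3\oplus E_8(-1)^2\oplus A_2(-1)$, and $\int_Z=\sF$ on $\Sym^{10}V$. Let $\sq\in\Sym^2V$ be the dual form and put $\theta=\sq/4$. Then $c_2(Z)=6\theta$ \cite{BS}, and
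\[\sF(\theta f)=(6+k/2)\sF(f)\qquad(f\in\Sym^{2k}V).\]
The \emph{permanent form} on $\Sym^kV$ pairs $a^k$ and $b^k$ to $k!\,(a,b)^k$. On harmonic quintics, on $\theta\cdot(\text{harmonic cubics})$ and on $\theta^2V$, the ratio of the intersection form to the permanent form is respectively
\begin{equation}\label{ratio}
1,\qquad16,\qquad120.
\end{equation}

Put $\wt V=V\oplus\Q\alpha\oplus\Q\beta$, with $\alpha,\beta$ isotropic and $(\alpha,\beta)=-1$. Its dual form is $\wt\sq=\sq-2\alpha\beta$. Let $C_\Q=\Sym^2(\wedge^2\wt V)/\wedge^4\wt V$, and write $[xy|zz']=(x\wedge y)(z\wedge z')$. We give $C_\Q$ the form
\[\langle[xy|xy],[zz'|zz']\rangle=\big((x,z)(y,z')-(x,z')(y,z)\big)^2.\]
Define multilinear operations on $\Sym^2\wt V$ by
\[x^2\wedge y^2=[xy|xy],\qquad x^2\circ y^2=(x,y)xy,\qquad \tr x^2=q(x).\]
Put $K(u)=\wt\sq\wedge u$. Its adjoint, for the form $\tr(u\circ v)$, satisfies
\begin{equation}\label{K}
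\begin{gathered}
K^*[xy|zz']=(x,z)yz'+(y,z')xz-(x,z')yz-(y,z)xz',\\
K^*K(u)=24u+(\tr u)\wt\sq.
\end{gathered}
\end{equation}
By \cite[Thm.~3.26]{GKLR}, as a module over the LLV algebra $\mathfrak{so}(\wt V)$,
\[
H^*(Z,\Q)=SH\oplus N,\qquad SH=\Sym^5\wt V/(\wt\sq),\qquad N=C_\Q/\operatorname{im}K\cong\ker K^*.
\]
The summands are orthogonal and irreducible, of highest weights $(5)$ and $(2,2)$. We write $y=y_S+y_N$ accordingly. Cup product with $c\in V$ is induced by
\[\alpha\mapsto c,\qquad a\mapsto(c,a)\beta\ \ (a\in V),\qquad\beta\mapsto0,\]
and a monomial has cohomological degree $10+2(\#\beta-\#\alpha)$.

We write $\{f\}$ for the class of $f\in\Sym^5\wt V$, normalized by $1=\{\alpha^5\}/120$. Outside braces, products of cohomology classes are cup products; they identify $SH^{2k}$ with $\Sym^kV$ for $k\le5$. In these degrees, modulo $\theta$, we have $\{\alpha^{5-k}f\}\equiv(5-k)!\,f$, and terms containing $\beta$ vanish. If $\Delta$ is the Laplacian, $\Delta a^2=2q(a)$, then for cubics and quintics respectively
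\[\{\alpha^2f\}=2f-\tfrac18\theta\Delta f,\qquad \{f\}=f-\tfrac1{16}\theta\Delta f+\tfrac1{480}\theta^2\Delta^2f.\]

Put $w(ab)=[\alpha a|\alpha b]$, so that $N^6=w(\Sym^2V)$ and $w(\sq)=0$. Put $\nu=[\alpha\beta|\alpha\beta]$. For dual bases $v_i,v^i$ of $V$, the definitions give, in $N$,
\begin{equation}\label{mult}
\begin{aligned}
c\,w(a^2)&=2[\alpha a|ca]+2(c,a)[\alpha\beta|\alpha a],& \textstyle\sum_i v_i\,w(v^ia)&=26[\alpha\beta|\alpha a],\\
c\,[\alpha\beta|\alpha a]&=[\alpha c|\beta a]-2[\alpha a|\beta c]+(c,a)\nu,\quad&\theta\,w(a^2)&=12[\alpha a|\beta a]+\tfrac12q(a)\nu.
\end{aligned}
\end{equation}
The intersection form on $N\cong\ker K^*$ is a constant multiple of $\langle\,,\rangle$, with sign alternating with the degree. The form $\int w(g)w(g')w(g'')c$ is $SO(V)$-invariant, so it vanishes because $-1\in SO(V)$. Since $N=\Sym V\cdot N^6$, we get $N\cdot N\subset SH$. Hence all cup products are known once the constant is.

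\subsection{The exceptional locus}
Let $Z\to M$ be O'Grady's resolution. We use the following facts from \cite{OG,LS06,Rap,PR}; see also \cite[\S2]{BG}.

The preimage $\Sigma$ of $\operatorname{Sing}M=\Sym^2X$ is a prime divisor, whose complement is the moduli space $M^s$ of stable sheaves. The preimage $\Omega$ of the diagonal is a bundle over $X$ whose fibre $LG$ is a quadric threefold. Near a fibre, $Z$ is $\mathbb C^4\times T^*LG$, and $\sigma=[\Sigma]$ restricts to $\mathcal O_{LG}(-2)$. The divisor $\Sigma$ has transversal $A_1$ singularities along $\Omega$. Its blow-up $j:\wh\Sigma\to Z$ is a $\bP^1$-bundle over $X^{[2]}$, and the exceptional divisor $\wh\Omega$ is the preimage of the Hilbert--Chow divisor.

We have $q(\sigma)=-6$, and $\Lambda'=\sigma^\perp$ is identified with $H^2(X,\Z)=H^2(S,\Z)\oplus\Z\delta$ in such a way that $a\in\Lambda'$ restricts to $a\otimes1+1\otimes a$ on $X\times X$. The lattice $\Lambda$ is spanned by $H^2(S,\Z)$ and $\rho,\rho'=(\sigma\pm\delta)/2$. We put
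\[\lambda=\sigma/3\in\Lambda^\vee,\qquad V'=\Lambda'_\Q,\qquad \sq'=\sq+\tfrac32\lambda^2.\]

For $f\in H^*(\Sym^2X,\Q)$ put $\Phi(f)=j_*f$. For $u\in H^*(X,\Q)$ let $\iota(u)$ be the push-forward from $\Omega$ of the pull-back of $u$. Then
\begin{equation}\label{rules}
\int\Phi(f)\Phi(f')=-\int_{X\times X}ff',\qquad \Phi(f)|_\Omega=\sigma\cdot f|_X,\qquad\int\iota(u)\iota(v)=-4\int_Xuv.
\end{equation}
We identify $H^*(X,\Q)$ with the traceless part of $\Sym^2\wt V'$, where $\wt V'=V'\oplus\Q\alpha\oplus\Q\beta$, so that $1=\alpha^2/2$ and $\mathrm{pt}=\beta^2$.

\begin{prop}\label{classes}
After rescaling the identification of $N$, the intersection form on $N^{10}$ is $-\frac13\langle\,,\rangle$, and
\begin{align}
\omega&=\tfrac{16}3\lambda^3+\tfrac43\theta\lambda-8w(\lambda^2),\label{omega}\\
\Phi(u,v)&=\big\{\lambda uv-\tfrac23\lambda^3(u\circ v)+\tfrac1{10}\tr(u\circ v)\lambda^5\big\}-4\,u\wedge v-4\,\lambda^2\wedge(u\circ v).\label{Phi}
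\end{align}
The class $\ell$ dual to a line in $P$ lies in $\Lambda$ and has $q(\ell)=-4$, and
\[[P]=P_\ell:=\ell(\ell^2+\theta)(\ell^2+4\theta)/120.\]
\end{prop}

\begin{proof}
The map $\Phi$ commutes with the centred grading and with multiplication by $V'$, hence with the dual Lefschetz operators. So it is $\mathfrak{so}(\wt V')$-equivariant. The same holds for $\iota$ after rescaling $V'$ by $2$. In particular $\omega$ is $\mathfrak{so}(V')$-invariant, so it is a combination of $\lambda^3$, $\theta\lambda$ and $w(\lambda^2)$.

For isotropic $a\in V'$, equivariance gives $\Phi(a\otimes a)=x\lambda a^2+x'w(a^2)$. Pairing with $\sigma b^6$ for $b\in V'$ gives $x=1$. For isotropic $a,b\in V'$ and $c\in V'$ orthogonal to both, \eqref{rules} gives
\[\textstyle\int\Phi(a\otimes a)\Phi(b\otimes b)c^4=-6(a,b)^2q(c)^2,\]
and the $SH$-components contribute $-4(a,b)^2q(c)^2$. So $x'\ne0$, and we rescale to make $x'=1$. This yields the constant $-\frac13$. Explicitly, for all $a,b,c\in V$,
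\[\textstyle\int w(a^2)w(b^2)c^4=-2\big((a,b)q(c)-2(a,c)(b,c)\big)^2+\frac1{12}q(a)q(b)q(c)^2.\]

For $b\in V'$, integration on $\Omega$ gives $\int\omega\lambda b^6=0$ and $\int\omega\lambda^3b^4=-\frac{256}9q(b)^2$. These determine $\omega_S$. For isotropic $a,b\in V'$ with $(a,b)=1$, \eqref{rules} gives $\int\omega\, w(a^2)\lambda^2b^2=\frac{128}{27}$, whereas $\int w(\lambda^2)w(a^2)\lambda^2b^2=-\frac{16}{27}$. This proves \eqref{omega}.

For arbitrary $a\in V'$, the difference $\Phi(a\otimes a)-\lambda a^2-w(a^2)$ is $q(a)$ times an invariant class. For orthonormal $a,b\in V'$ the intersection numbers are as follows; the first column comes from \eqref{rules}.
\[
\begin{array}{c|c|ccccc}
&\Phi(a\otimes a)&\lambda a^2&w(a^2)&\lambda^3&\theta\lambda&w(\lambda^2)\\\hline
\lambda b^6&0&-10&0&20&-80&0\\
\omega b^4/48&0&0&1/108&-16/27&2/9&23/162\\
\omega\lambda^2b^2&-64/9&-256/27&-8/81&5120/81&-2240/27&400/243
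\end{array}
\]
The last three columns are independent, and solving gives
\begin{equation}\label{aa}
\Phi(a\otimes a)=\lambda a^2+w(a^2)-\tfrac16q(a)\big(\lambda^3+\theta\lambda+3w(\lambda^2)\big).
\end{equation}

Under $\mathfrak{so}(\wt V')$, the module $\Sym^2H^*(X,\Q)$ has highest weights $(4),(2,2),(2),(0)$. By the branching rule these occur in $H^*(Z,\Q)$ with multiplicities $1,1,2,1$. So $\Phi$ is a combination of the five terms in \eqref{Phi}. Four coefficients are read off from \eqref{aa} by taking $u=v=\alpha a$. If $x$ is the coefficient of $\tr(u\circ v)\lambda^5$, then
\[\textstyle\int\Phi(1,\mathrm{pt})\,\omega\lambda^2=(64-9280x)/243.\]
By \eqref{rules} this is $-32/9$, so $x=1/10$.

If $h$ is the hyperplane class of $P$, then $c_2(Z)|_P=-6h^2$ and $\sq|_P=q(\ell)h^2$. So $q(\ell)=-4$, which forces $\ell\in\Lambda$. The middle degree class $[P]$ is killed by $\ell^\perp\subset V$, so it is invariant under the stabilizer of $\ell$ in $\mathfrak{so}(\wt V)$. The only such invariants are the multiples of $\{\ell^5\}$, and $\int_Pc^5=(\ell,c)^5$ fixes the multiple.
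\end{proof}

On $X$, the classes $s=(\delta^2+\frac25\sq')/8$ and $t$ are integral, and $\Sym^2\Lambda'$ has index $2^{23}\cdot5$ in $H^4(X,\Z)$ \cite{BNS}. The traceless tensor representing $s$ is $\frac18\delta^2+\alpha\beta+\frac1{20}(\sq'-2\alpha\beta)$. Writing $a=a_0$, we obtain from \eqref{Phi}
\begin{equation}\label{gens}
\begin{aligned}
\Phi(s,1)&=\tfrac12\lambda(\theta+\tfrac13\sigma^2-\rho\rho')+w(\rho\rho'-\tfrac16\sigma^2),\\
\Phi(s,\delta)&=\big\{\alpha\lambda\delta(\tfrac18\delta^2+\tfrac7{24}\lambda^2+\alpha\beta)\big\}+2[\alpha\beta|\alpha\delta]+[\lambda\alpha|\lambda\delta],\\
\Phi(s,t)&=\big\{\tfrac1{48}\lambda a^2(3\delta^2+\lambda^2)+\tfrac1{16}\lambda a\delta(\delta^2+\lambda^2)+\alpha\beta\lambda t\big\}\\
&\qquad-\tfrac14a^2\wedge(\delta^2+\lambda^2)-2[\alpha a|\beta a]-[\alpha a|\beta\delta]-[\alpha\delta|\beta a],\\
\Phi(s,s)_N&=2\nu+[\alpha\lambda|\beta\lambda]-[\alpha\delta|\beta\delta].
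\end{aligned}
\end{equation}

\subsection{Monodromy and lattices}
The monodromy group maps onto $O^+(\Lambda)$ \cite{Ono}. Let $G\subset O^+(\Lambda)$ be the subgroup acting trivially on $\Lambda^\vee/\Lambda$. By theorems of Kneser and Eichler (see \cite{GHS}), $G$ is generated by the reflections in roots, that is, in vectors of square $-2$. Moreover, the $G$-orbit of a primitive vector of $\Lambda^\vee$ is determined by its square and its class modulo $\Lambda$. The group $G$ acts naturally on our tensors, fixing $\alpha$ and $\beta$.

\begin{lemma}
The natural action of $G$ is by monodromy operators.
\end{lemma}
\begin{proof}
By Schur's lemma, a monodromy operator acts naturally on $SH$, and naturally up to sign on $N$ (cf.\ \cite{BGGG}). As all roots are conjugate, it suffices to treat a lift of the reflection in a root of $\Lambda'$. If the sign were negative, $\omega_S-\omega_N$ would be integral. But its degree on $LG$ is $-4+16\cdot\frac{23}{162}$.
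\end{proof}

Let $R$ be the ring generated by $\Lambda$, $c_2(Z)/2$ and the $G$-translates of the six classes of Theorem \ref{main}. Lemma \ref{div} below shows that $R\subset H^*$. From now on we fix a prime $p$ and tensor all lattices with $\Z_p$, without changing notation.

Suppose $p\neq3$. Let $\Gamma^k\subset\Sym^kV$ be the lattice of divided powers of $\Lambda$. Let $C\subset C_\Q$ be spanned by the symbols with entries in $\Lambda\cup\{\alpha,\beta\}$. Put $C_0=C\cap\ker K^*$, and let $\wh C\supset C_0$ be the image of $C$ in $N$. By the Pl\"ucker relations,
\[
C^8=[\alpha\Lambda|\Lambda\Lambda]\oplus[\alpha\beta|\alpha\Lambda],\qquad C^{10}=[\Lambda\Lambda|\Lambda\Lambda]\oplus[\alpha\Lambda|\beta\Lambda]\oplus\Z_p\nu,
\]
and similarly for $C^{12}$. Inspecting all summands but the first gives
\begin{equation}\label{sat}
K^{-1}(C^8)=\alpha\Lambda,\qquad K^{-1}(C^{10})=\Gamma^2\oplus\Z_p\alpha\beta.
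\end{equation}
The pairing between symbols in a basis and symbols in the dual basis is block diagonal. For the multidegrees $(2,2)$, $(2,1,1)$ and $(1,1,1,1)$ the blocks are
\begin{equation}\label{blocks}
(1),\qquad(\tfrac12),\qquad\tfrac16\begin{pmatrix}2&-1\\-1&2\end{pmatrix}.
\end{equation}

\section{The cohomology lattices at odd primes}\label{secodd}
For odd $p$ we have $R\subset H^*$ by construction. To prove equality it suffices to show that $R^{10}=H^{10}$ and that
\begin{equation}\label{socle}
y\in H^k_\Q,\quad k\le8,\quad \Lambda y\subset H^{k+2}\quad\Longrightarrow\quad y\in R^k.
\end{equation}
Indeed, \eqref{socle} gives $R^k=H^k$ and, by duality, $H^{20-k}=\Lambda H^{18-k}$.

For isotropic $a\in\Lambda'$, replacing $\lambda$ by $\lambda\pm a$ in \eqref{omega} gives translates $\omega_\pm$ of $\omega$. They satisfy
\begin{equation}\label{pm}
\begin{gathered}
\tfrac1{16}(\omega_++\omega_--2\omega)=2\lambda a^2-w(a^2),\\
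\tfrac1{32}(\omega_+-\omega_-)=y(a):=\tfrac13a^3+\tfrac1{48}\sq'a+\tfrac{31}{32}\lambda^2a-w(\lambda a).
\end{gathered}
\end{equation}

\subsection{The primes $p\ge5$}
\begin{prop}\label{five}
For $p\ge7$, the ring $H^*$ is generated by $\Lambda$ and the translates of $\omega$. For $p=5$ it is generated by these together with the $P_\ell$ and $\Phi(s,s)$.
\end{prop}
\begin{proof}
Let $R$ denote the subring in question. By \eqref{ratio}, $\Sym^5\Lambda$ is unimodular for $p\ge7$ and has discriminant $5^{48}$ for $p=5$. The map $\ell\mapsto\ell^5+4\theta^2\ell$ is linear and injective modulo $5$. So for $p=5$, adjoining the $P_\ell$ gives a unimodular overlattice of index $5^{24}$.

Squares of isotropic vectors span the traceless part of $\Sym^2\Lambda$. So $R$ contains $\wh C^6=C_0^6$, by \eqref{pm}. By \eqref{mult}, $\Lambda\wh C^6=\wh C^8$, and $\wh C^{10}/\Lambda\wh C^8$ is generated by $\nu$, with $[\alpha a|\beta c]\equiv(a,c)\nu$. The relation $K(\alpha\beta)=0$ then gives $25\nu\equiv0$. On the other hand $\Lambda\wh C^8\subset C_0^{10}$. By \eqref{K} and \eqref{blocks}, $\wh C^{10}$ is the dual of $C_0^{10}$, with quotient $\Z_p/25$. Hence $\Lambda\wh C^8=C_0^{10}$, which is unimodular for $p\ge7$. For $p=5$ it becomes unimodular on adjoining $\Phi(s,s)_N\equiv\frac{10}3\nu$. Thus $R^{10}=H^{10}$.

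We check \eqref{socle} on each summand, by descending induction on $k$. On $SH$ the only issue is $p=5$ and $k=8$. There it holds because the polynomials $\ell^5+4\theta^2\ell$ have no common factor modulo $5$. On $N$, a vector $c$ of unit square defines an $\mathfrak{sl}_2$-action on $\wh C/p$ with weights $-4,\dots,4$. As $p\ge5$, the $\mathfrak{sl}_2$ relations make $c$ injective in the weights $-4$ and $-2$.
\end{proof}

\subsection{The prime $3$}
\begin{prop}\label{three}
For $p=3$, the ring $H^*$ is generated by $\Lambda$ and the translates of $\omega$.
\end{prop}
\begin{proof}
Let $R$ denote this subring. Here $\Lambda=\Lambda'\oplus\Z_3\sigma$, and $\Lambda'$ is unimodular. By \eqref{rules}, the integral classes $\Phi(u,v)$ and $\iota(u)$ span a unimodular lattice $H^-$, so $H^*=H^+\oplus H^-$ orthogonally. By Proposition \ref{classes} and the branching rule, $H^-_\Q$ consists of the part of $SH$ that is odd in $\lambda$ and the part of $N$ that is even in $\lambda$.

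\emph{The summand $H^-$.} The ring $H^*(X,\Z_3)$ is generated by $\Lambda'$. So the quotient of $H^*(X\times X,\Z_3)$ by the classes $a\otimes1+1\otimes a$ is $H^*(X,\Z_3)$, and the swap acts on it by $(-1)^{\deg/2}$. Hence $H^-$ is generated over $\Sym\Lambda'$ by $\sigma$, $\omega$, the $\Phi(a\otimes a)$, and $\Phi(1,\mathrm{pt})$.

For isotropic $a$, we have $\Phi(a\otimes a)\in R$ by \eqref{pm}. For dual bases $v_i,v^i$ of $\Lambda'$, \eqref{aa} gives
\[\textstyle\frac{16}5\,\Phi(\sum v_i\otimes v^i)=4\omega-\sigma^3-\frac25\sigma\sq'.\]
So $\Phi(a\otimes a)\in R$ for all $a\in\Lambda'$. Consider the functional on $H^{10}$ which kills $N$ and substitutes $\Lambda'\mapsto0$, $\lambda\mapsto1$. It vanishes on $\Lambda'H^8$. Its value on $\sigma^2\omega$ is $87/2$. Its value on $\Phi(1,\mathrm{pt})$, whose $SH$-component is $\lambda(\lambda^2+\theta)(3\lambda^2+2\theta)/60$, is $3/128$. These have the same valuation, so $\sigma^2\omega$ can replace $\Phi(1,\mathrm{pt})$ as a generator. Thus $H^-\subset R$.

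\emph{The summand $H^+$ in degree $10$.} The map $y$ is additive modulo $\Sym^3\Lambda'$, so $y(a)\in R$ for all $a\in\Lambda'$. Extending $y$ linearly from a basis, we get a map between lattices of equal rank
\begin{gather*}
L=\Sym^5\Lambda'\oplus(\Sym^2\Lambda'\otimes\Lambda')\oplus\Lambda'\oplus\Lambda'\longrightarrow H^{10,+},\\
(f,\,g\otimes a,\,b,\,c)\longmapsto f+g\,y(a)+b\,\sigma\omega+c\,\sigma^2\sq'.
\end{gather*}
We show that its Gram determinant is a unit. Dropping the first two terms of $y(a)$ does not change the determinant, and it makes the map $SO(V')$-equivariant. The permanent forms give $L$ a reference form, whose determinant has valuation $23\cdot276$. We compare the two forms on each isotypic component.

\begin{itemize}
\item In highest weight $(5)$ they agree.
\item In weight $(3)$, take $a$ isotropic. Then $\sq'a^3$ and $a^2\otimes a$ map to $\sq'a^3$ and $\frac{31}{32}\lambda^2a^3$. By \eqref{ratio}, the ratio of the determinants has valuation $-1$.
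\item In weight $(2,1)$, take $a,b$ spanning an isotropic plane. Then $a^2\otimes b-ab\otimes a$ maps to $-3[a\lambda|ab]$, and the ratio is $1/3$.
\item In weight $(1)$, take $q(a)=1$. The reference determinant is $5400\cdot1100$, of valuation $3$. Put $n_\pm=[\alpha\lambda|\beta a]\pm[\alpha a|\beta\lambda]$. By \eqref{mult}, after a change of basis of unit determinant the five images are
\[\sq'^2a,\quad9\lambda^2\sq'a,\quad\lambda^4a,\quad24n_+-3n_-,\quad12n_++36n_-.\]
The first three are orthogonal for the permanent form, with squares of valuations $3,2,-3$. By \eqref{ratio}, their Gram determinant has valuation $3$. The classes $n_\pm$ are orthogonal, with self-intersections $11/54$ and $-2/27$, so the last two vectors contribute $-2$. The ratio has valuation $-2$.
\end{itemize}
The representation $\Sym^2V'\otimes V'$ has highest weights $(3),(2,1),(1),(1)$ and dimension $23\cdot276$. So the total valuation is zero, and $L\cong H^{10,+}$.

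\emph{Lower degrees.} For $H^-$, \eqref{socle} follows by duality from generation in degrees at most $10$. For $H^+$ in degree $8$, consider the module
\[L_0\oplus\sigma^2\Sym^2_0\Lambda',\qquad L_0=\Sym^4\Lambda'\oplus(\Lambda'\otimes y(\Lambda'))\oplus\Z_3\sigma\omega\oplus\Z_3\sigma^2\sq',\]
where $\Sym_0^2$ is the traceless part. It has the same rank as $H^{8,+}$. So it suffices to show that, modulo $3$, an element $x_0+\sigma^2g$ killed by $\Lambda'$ in $L/3$ is zero. Multiplication by any nonzero $c\in\Lambda'/3$ embeds $L_0/3$ in $L/3$, so we may suppose $g\ne0$.

Since $g$ is traceless, some root $r\in\Lambda'$ is not an eigenvector of $g$ modulo $3$. Subtracting the reflected element, we may assume that $g=rb$ with $0\ne b\perp r$. Let $c\perp r,b$ be primitive and isotropic. The class $rb\,y(c)+rc\,y(b)+bc\,y(r)$ has no $N$-component, because the weight $(3)$ does not occur in $N$. Multiplying it by $3$ gives
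\[\sigma^2rbc\equiv rbc(r^2+b^2+c^2)\pmod{3L}.\]
Hence $x_0=-rb(r^2+b^2+c^2)$ for every such $c$, which is absurd.

In degrees $6$ and $4$, the modules $\Sym^3\Lambda'\oplus y(\Lambda')\oplus\sigma^2\Lambda'$ and $\Sym^2\Lambda'\oplus\Z_3\sigma^2$ have full rank. On them, and in degrees $2$ and $0$, multiplication by $c$ is now visibly injective modulo $3$.
\end{proof}

\section{The cohomology lattices at the prime $2$}\label{sectwo}
Let $p=2$, and let $v_2$ be the valuation. Then $\Lambda$ is an orthogonal sum of twelve planes with bases $e_i,f_i$ such that $(e_i,f_i)=1$. For $i\le11$ these are \emph{hyperbolic pairs}, meaning that both vectors are isotropic. Put
\[Q=2\theta\in\Sym^2\Lambda,\qquad\bar\Lambda=\Lambda/2,\qquad A=\Z_2[\Lambda,\theta],\qquad A^k=A\cap\Sym^kV.\]
The closure of $G$ is transitive on primitive vectors of given square, and it maps onto $O(\bar\Lambda,Q)$. A quadratic form on $\bar\Lambda$ that vanishes on the zeros of $Q$ is $0$ or $Q$.

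\subsection{Two divisibilities}
\begin{lemma}\label{div}
The classes $c_2(Z)/2$ and $\omega/4$ are integral.
\end{lemma}
\begin{proof}
The cohomology of $X$ and of $X^{[2]}$ is torsion-free \cite{Mar,Tot} and concentrated in even degrees. The same then holds for $\wh\Sigma$, $\wh\Omega$ and $\Omega$. The map $H_*(\wh\Omega)\to H_*(\wh\Sigma)\oplus H_*(\Omega)$ is injective, since $\wh\Omega$ has degree $-2$ on the fibres of $\wh\Omega\to\Omega$. By Mayer--Vietoris, $\Sigma$ has no odd integral homology, and
\[H_{16}(\Sigma,\Z)=H^2(\wh\Sigma,\Z)/[\wh\Omega]=H^2(Z,\Z)\oplus(\Z/2)\eta,\qquad\text{where }2\eta=[\wh\Omega].\]

Choose a Brauer--Severi variety $Y\to M^s$ such that $S\times Y$ carries a universal sheaf. As in \cite{Mar}, write its topological $K$-class as $\sum x_i\boxtimes E_i$. The pull-back of $T_{M^s}$ is $2-\sum\chi(x_i,x_j)E_i^\vee E_j$. Since $\chi$ is symmetric and even, this equals $2+\kappa+\kappa^\vee$, where $\kappa$ is an integral combination of the $E_i^\vee E_j$. So $c_2\equiv c_1(\kappa)^2\pmod 2$ on $Y$.

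The class $c_1(\kappa)$ vanishes on the fibres, so it comes from some $x\in H^2(Z,\Z)$. As $\sigma$ is nonzero modulo $2$, we have $H^1(M^s,\F_2)=0$, so $H^4(M^s,\F_2)$ injects into $H^4(Y,\F_2)$. Hence $c_2(Z)\equiv x^2+\sigma x'\pmod{2H^4}$ for some $x'\in\Lambda$. Restricting to the translates of $P$ shows that the quadratic form $x^2+\sigma x'$ vanishes on the zeros of $Q$ in $\bar\Lambda$. It involves only three variables, so it is zero. Thus $c_2(Z)\in2H^4$.

Next, let $b\in H^3(M^s,\Z)$ be the torsion class of the gerbe of stable sheaves. We claim that $b$ does not extend to $Z$. Near a point of the diagonal, the moduli stack is $\mathbb C^4\times[\mu^{-1}(0)/GL_2]$, where $\mu^{-1}(0)$ is the space of maps $\mathfrak{sl}_2\to\mathbb C^4$ with isotropic image \cite{LS06,Dav}. The stable maps are those with Lagrangian image and semisimple kernel. They form one orbit of $Sp_4\times PGL_2$, whose stabilizer has reductive part $O_2$.

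So near $LG$ the complement of $\Sigma$ is homotopy equivalent to the compact homogeneous space $Sp(2)/O(2)$. There $b$ reduces to the class $w_3=w_1w_2$ of $O(2)\subset SO(3)$, which is nonzero since $Sp(2)$ is $2$-connected. As $H^3(LG,\Z)=0$, the claim follows.

The boundary of $b$ in $H_{16}(\Sigma,\Z)$ is therefore $\eta$, so $j_*\eta=0$ in $H^4(Z,\Z)$. Since $K_{\wh\Sigma}=j^*\sigma$, Wu's formula gives
\[j_*(\eta^2)\equiv(Sq^2+\sigma)j_*\eta=0\pmod2.\]
Finally $2j_*(\eta^2)=-\omega$.
\end{proof}

Thus $A\subset R\subset H^*$. There is a linear map $\varphi:\Gamma^2\to A^3/2A^3$ with $\varphi(a^2/2)=a^3+\theta a$, and hence $\varphi(ab)=ab(a+b)$. Put
\[T(g)=w(g)+\tfrac12\varphi(g),\]
a class defined modulo $A^3$. Let $\Gamma_0^2\subset\Gamma^2$ be the traceless part.

\begin{lemma}\label{T}
If $\tr g\equiv0\pmod4$, then $T(g)\in R$. In particular $R$ contains
\[\xi=\tfrac12\textstyle\sum_i e_if_i(e_i+f_i)\equiv T(Q).\]
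\end{lemma}
\begin{proof}
The $g$ with $T(g)\in R$ form a $G$-submodule. By \eqref{gens} it contains $g_0=\rho\rho'-\sigma^2/6$, since $\Phi(s,1)\equiv T(g_0)$. Let $e\in H^2(S,\Z)$ be primitive and isotropic. Eichler transvections realize $(\rho,\rho')\mapsto(\rho+me,\rho'+m'e)$ for all $m,m'\in\Z_2$. They change $g_0$ by
\[e\big(m\rho'+m'\rho-\tfrac13(m+m')\sigma\big)+\big(mm'-\tfrac16(m+m')^2\big)e^2.\]
Adding the cases $(\pm1,0)$ gives $e^2$, and then $(1,1)$ gives $e\sigma$. Reflecting in $\rho$ and $\rho'$ gives $e\rho$ and $e\rho'$, and then $(1,0)$ gives $e^2/2$. The translates of $e^2/2$ span $\Gamma_0^2$. Finally $\omega/4\equiv T(-2\lambda^2)$, and $\tr(-2\lambda^2)=4/3$.
\end{proof}

\subsection{Integer-valued polynomials on a quadric}
Regard elements of $\Sym^kV$ as functions on $\cQ=\{\ell\in\Lambda:q(\ell)=-4\}$, where $\theta=-1$. Let $I_k\subset\Sym^kV$ be the lattice of those with values in $\Z_2$. Since $\int yP_\ell=y_S(\ell)$, the classes $P_\ell$ span the dual lattice $I_5^\vee\subset SH^{10}$.

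Let $B_k$ be the module of $\Z_2$-valued polynomials of degree at most $k$ on $\Lambda$, and define $J_k$ in the same way on $\cQ$. Then $B_k/B_{k-1}=\Gamma^k$. Put $\bar\Gamma^k=J_k/J_{k-1}$, a lattice in $\Sym^kV/(\theta)$. The \emph{leading term} of an element of $I_k$ is its class in $\bar\Gamma^k$. Put $d_k=\dim\Sym^kV$, so that $d_1,\dots,d_4$ are $24$, $300$, $2600$, $17550$, and write $x^{[m]}=x^m/m!$.

\begin{lemma}\label{int}
For $k\le5$ the restriction $B_k\to J_k$ is onto. The elements of $B_3$ with even values on $\cQ$ are those of $(Q+2)B_1+2B_3$.
\end{lemma}
\begin{proof}
Let $f\in B_k$ have even values on $\cQ$. The parity of $f$ is periodic modulo $8$, and every solution of $Q\equiv-2\pmod8$ lifts to $\cQ$. So $f\cdot\binom{Q+1}7$ has even values on all of $\Lambda$. Hence the class of $f$ in $\Gamma^k/2$ is killed by $Q^{[7]}$.

The algebra $\Gamma/2$ is exterior on the $x^{[2^i]}$, for $x$ in our basis. In it, $Q^{[7]}$ is the seventh elementary symmetric function of the twelve products $e_if_i$. Decompose according to the factors with $i>0$ and to the set of $m$ basis vectors occurring without their partner. Multiplication by $Q^{[7]}$ becomes a sum of inclusion matrices of $r$-subsets against $(r+7)$-subsets of a set of size $n=12-m$, where $m+2r\le5$.

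Wilson's theorem \cite{Wil} says that for $r\le r'\le n-r$ the inclusion matrix of $r$-subsets against $r'$-subsets has a diagonal form with entries $\binom{r'-i}{r-i}$, of multiplicity $\binom ni-\binom n{i-1}$, for $0\le i\le r$. So its rank modulo $2$ is at least $\binom nr-\binom n{r-1}$. Thus $Q^{[7]}$ has rank at least $d_k-d_{k-2}$ on $\Gamma^k/2$.

It follows that the image of $B_k$ in $J_k/2$ has dimension at least $d_k+d_{k-1}$, which is the rank of $J_k$. This proves surjectivity. For $k=3$ the kernel modulo $2$ has dimension $25$, which gives the second assertion.
\end{proof}

Put $Df(\ell)=f(\ell)+f(-\ell)$. Modulo $2$, the operator $D$ lowers degrees. On $\Gamma/2$ it induces the derivation $\partial$ with $\partial x^{[m]}=(m-1)x^{[m-1]}$, which is exact in positive degrees by the K\"unneth formula. It descends to $\bar\Gamma/2$, where it kills the leading terms of $I_k$.

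\begin{prop}\label{Spart}
Let $R_S\subset R^{10}\cap SH$ be spanned by the $P_\ell$, by $\theta\xi$, and by the $a^2\xi$ for $a$ in our basis. Then $v_2(\disc R_S)\le27874$.
\end{prop}
\begin{proof}
Counting monomials gives $[\Gamma^5:\Sym^5\Lambda]=2^{63552}$ and $[\Gamma^3:\Sym^3\Lambda]=2^{576}$. Also $[A^5:\Sym^5\Lambda]=2^{2624}$. So by \eqref{ratio},
\[v_2(\disc A^5)=63552+4\cdot2576+3\cdot24-2\cdot2624=68680.\]

We bound $[I_5:A^5]$ by filtering by powers of $\theta$. The graded pieces of $A^5$ are the images of $\Sym^k\Lambda$ in $\bar\Gamma^k$, for $k=5,3,1$. The kernel of $\Gamma^5\to\bar\Gamma^5$ contains $Q\Gamma^3+Q^{[2]}\Lambda$, in which $Q\Sym^3\Lambda$ has index $2^{576+24}$. By Lemma \ref{int}, the product of the three indices is at most $2^{63552-24}$.

The graded pieces of $I_5$ are killed by $\partial$. By exactness, $\partial$ has ranks $24$, $276$ and $2324$ on $\Gamma^k/2$ for $k=2,3,4$. Moreover $\partial(Q\Gamma^2)=Q\bar\Lambda$. So the cokernels of $\partial$ in $\bar\Gamma^2/2$ and $\bar\Gamma^4/2$ have dimensions at most $24$ and $2300$. Hence
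\begin{equation}\label{ranks}
\operatorname{rk}(\partial\mid\bar\Gamma^3/2)\ge275,\qquad\operatorname{rk}(\partial\mid\bar\Gamma^5/2)\ge14950.
\end{equation}

There is one further condition in degree $5$. The polynomial $\binom{Q+2}2-1$ is invariant under $\ell\mapsto-\ell$ and vanishes at $0$. By exactness it is congruent to $Df$ modulo $2$, for some $f\in B_5$. Then $Df\equiv1$ on $\cQ$, so the class of $f$ in $\bar\Gamma^5/2$ is killed by $\partial$. If this class came from $I_5$, we would find $f'\in B_4$ with $Df'\equiv1$ on $\cQ$. By Lemma \ref{int}, $1+Df'$ would then be even at $0$, which it is not. Therefore
\[v_2[I_5:A^5]\le63528-275-14950-1=48302,\]
and so $v_2(\disc I_5^\vee)\le2\cdot48302-68680=27924$.

It remains to show that $[R_S:I_5^\vee]\ge2^{25}$. For each vector $x$ of the dual basis, choose a hyperbolic pair $e,f$ of our basis orthogonal to $x$. Checking parities shows that $I_5$ contains
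\[p_x=\tfrac14xef(xe+xf+ef-\theta)\qquad\text{and}\qquad p_0=\tfrac18ef(e+2f)(e^2+\theta).\]
Put $\xi'=\xi-\frac12ef(e+f)$. For a basis vector $a\perp e,f$,
\[\textstyle\int a^2\xi\,p_x=\frac32\sF(a^2x^2)-\frac32\sF(a^2x\xi')\equiv\frac12(a,x)\pmod{\Z_2},\]
and for $a\in\{e,f\}$ this integral is $3q(x)$. Furthermore
\[\textstyle\int\theta\xi\,p_x=12q(x)-11\sF(x\xi')\in\Z_2,\qquad\int\theta\xi\,p_0=\frac{183}2.\]
So the pairing matrix modulo $\Z_2$ is triangular, with $25$ diagonal entries equal to $\frac12$.
\end{proof}

\subsection{The component $N$}
By Lemma \ref{T}, the projection of $R^6$ to $N$ contains $W=w(\Gamma_0^2)$.

\begin{lemma}\label{W}
We have $\Lambda W=C_0^8$ and $\Sym^3\Lambda\cdot W=C_0^{12}$. The lattice $\Sym^2\Lambda\cdot W$ has index at most $2$ in $C_0^{10}$.
\end{lemma}
\begin{proof}
The inclusions in $C_0$ are clear. Projection to the first summand identifies both $C_0^8$ and $C_0^{12}$ with $(\Lambda\otimes\wedge^2\Lambda)/\wedge^3\Lambda$.

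Write $(c;g)$ for the first component of $c\,w(g)$, so that $(c;ab)=[\alpha a|cb]+[\alpha b|ca]$. These elements span, because $(c;ab)-(b;ac)=3[\alpha a|cb]$. Traceless $g$ suffice, because $(c;ef)=-(e;cf)-(f;ce)$ for a hyperbolic pair $e,f\perp c$. So $\Lambda W=C_0^8$.

It follows that $\Sym^2\Lambda\cdot W$ maps onto the summand $[\Lambda\Lambda|\Lambda\Lambda]$. On $C_0^{10}$, the kernel of this projection is $[\alpha\beta|\Lambda\Lambda]\cong\wedge^2\Lambda$. For $a\perp b$ and a hyperbolic pair $e,f\perp a,b$,
\[ea\,w(fb)-fb\,w(ea)=3[\alpha\beta|ab].\]
Such $a\wedge b$ span a sublattice of index $2$ in $\wedge^2\Lambda$.

Finally, define the trace of $x\otimes(y\wedge z)$ to be $(x,z)y-(x,y)z$. Let $\tau\in C_0^8$ have trace $u$ and involve only vectors orthogonal to a hyperbolic pair $e,f$. Then
\[ef\cdot\tau=\tau+e\otimes(f\wedge u)+f\otimes(e\wedge u)\in C_0^{12},\]
which has trace $-u$. The traceless $\tau$ of this kind span the traceless part, and every trace occurs. So these products span $C_0^{12}$.
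\end{proof}

\begin{prop}\label{Npart}
Choose $c\in\Lambda$ with $(c,\delta)=1$. Let $R_N\subset N^{10}$ be spanned by $\Sym^2\Lambda\cdot W$, $\theta W$ and $c\,\Phi(s,\delta)_N$. Then $v_2(\disc R_N)\le-27322$.
\end{prop}
\begin{proof}
In $C^{10}$ there are $6096$ multidegrees of type $(2,1,1)$ and $10902$ of type $(1,1,1,1)$. By \eqref{blocks}, $v_2(\disc C^{10})=-27900$.

The lattice $\Sym^2\Lambda\oplus\Z_2\alpha\beta$ has discriminant of valuation $-277$, and on it $\det K^*K=24^{300}\cdot50$ has valuation $901$. By \eqref{K}, the image $K^*C^{10}$ lies in the sublattice of elements of even trace, which has index $2$. Since
\[\disc C_0^{10}=\disc C^{10}\cdot\det K^*K\,/\disc(K^*C^{10}),\]
we get $v_2(\disc C_0^{10})\le-27900+901+275=-26724$.

By \eqref{sat}, the map $(K^*K)^{-1}K^*$ is well defined on $\wh C^{10}/C_0^{10}$, with values modulo $\Gamma^2\oplus\Z_2\alpha\beta$. By \eqref{mult}, it sends $\theta w(g)$ to $-g/2$ for $g\in\Gamma_0^2$. The representative of $\Phi(s,\delta)_N$ in \eqref{gens} has image $\frac43\alpha\delta$ under $K^*$, so $c\,\Phi(s,\delta)_N$ is sent to $(c\delta+\alpha\beta)/18$. These values generate a group of order $2^{300}$. With Lemma \ref{W}, we conclude that $v_2(\disc R_N)\le-26724+2-600$.
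\end{proof}

\subsection{Poincar\'e duality for $R$}
\begin{prop}\label{mid}
The lattice $R^{10}$ is unimodular.
\end{prop}
\begin{proof}
Let $R_0\subset R^{10}$ be spanned by $R_S$, $A^2\cdot T(\Gamma_0^2)$ and $c\,\Phi(s,\delta)$. It contains $R_S$ and projects onto $R_N$, so
\[v_2(\disc R_0)\le27874-27322=552.\]
Since $R^{10}$ is an integral lattice, it suffices to show that $[R^{10}:R_0]\ge2^{276}$.

For $y\in H^{10}$, Lemma \ref{int} shows that $8y_S$ is congruent modulo $\theta$ to an element of $\Sym^5\Lambda$. Let $\pi(y)$ be its class in $\Sym^5\bar\Lambda/(Q)$. Using $\delta^2=\sigma^2-4\rho\rho'$, we find from \eqref{gens} that the leading terms of $\Phi(s,\delta)_S$ and $\Phi(s,t)_S$ are
\begin{equation}\label{lead}
\frac{\sigma\delta(17\sigma^2-54\rho\rho')}{324}\qquad\text{and}\qquad\frac{\sigma a_0^2(7\sigma^2-27\rho\rho')}{324}+\frac{\sigma a_0\delta(5\sigma^2-18\rho\rho')}{216}.
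\end{equation}
Hence $\pi(\Phi(s,t))=\sigma^4a_0$. Also $\pi(P_\ell)=\ell^5$, and $\pi$ kills the other generators of $R_0$.

The map $x\otimes y\mapsto x^4y$ embeds $\bar\Lambda\otimes\bar\Lambda$ in $\Sym^5\bar\Lambda/(Q)$. Indeed, suppose that $\sum x_i^4y_i=Qm$. Differentiating shows that, for every linear form $x$, the product $mx$ is the fourth power of a linear form modulo $Q$. Nonzero linear forms are prime modulo $Q$, so $m\equiv0$. Then all derivatives of $\sum x_i^4y_i$ vanish, and so does the tensor.

Thus $\pi(R_0)$ is spanned by the $\ell\otimes\ell$ with $Q(\ell)=0$ in $\F_2$, and has dimension $299$. By Witt's theorem, $\pi(R^{10})$ contains every $x\otimes y$ with $Q(x)=1$ and $Q(y)=(x,y)=0$. A bilinear form vanishing on these tensors has, as an endomorphism, every such $x$ as an eigenvector. It is therefore a multiple of $(\,,)$. Hence $\dim\pi(R^{10})\ge575=299+276$.
\end{proof}

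\begin{prop}\label{low}
For $k\le8$, the dual lattice $L^k\subset H^k_\Q$ of $R^{20-k}$ equals $R^k$.
\end{prop}
\begin{proof}
Pairing with the classes $c^iP_\ell$ shows that $y_S\in I_{k/2}$ for $y\in L^k$. Lemma \ref{int} and the condition $\partial=0$ give $I_i=A^i$ for $i\le2$. This settles $k\le4$.

\emph{Degree $8$.} The kernel of $\Gamma^3/2\to\bar\Gamma^3/2$ is $Q\bar\Lambda=\partial(Q\Gamma^2)$. So a leading term of $I_4$ lifts to an element of $\Gamma^4$ whose reduction lies in $\ker\partial=\operatorname{im}\partial$. Such elements are spanned by $\Sym^4\Lambda$ and the polynomials
\[\tfrac12xyz(x+y),\qquad\tfrac12x^3y,\qquad\tfrac14x^4.\]
The first two kinds are leading terms of $\frac12\Lambda\varphi(\Gamma^2)$. They come from $\Lambda T(\Gamma_0^2)$, because $c\varphi(ef)=e\varphi(cf)+f\varphi(ce)$ modulo $2$. Modulo these, $x^4/4$ is additive in $x$, and by \eqref{lead} the class $\Phi(s,\delta)$ gives $\sigma^4/4$. So $R^8$ projects onto $I_4$.

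Moreover, $I_4$ is spanned by $A^4$, $\frac12\Lambda\varphi(\Gamma^2)$ and the $x^2(x^2+\theta)/4$ with $x$ isotropic. For such $x$ we have $xT(x^2/2)\equiv x^2(x^2+\theta)/2$ modulo $A^4$. Hence $2I_4\subset R^8$.

It remains to treat $y\in L^8\cap N$, which we represent in $\ker K^*$. By Lemma \ref{W} and \eqref{gens}, the projections of $R^8$ and $R^{12}$ to $N$ contain the images of
\[\{z\in C^8:K^*z\in4\alpha\Lambda\}\qquad\text{and}\qquad\{z\in C^{12}:K^*z\in2\beta\Lambda\}.\]
For the first, use the translates of $\Phi(s,\delta)$. For the second, take $b\perp a_0$ with $(b,\delta)=1$: then $b\,\Phi(s,t)_N$ lies in $C^{12}$, and $K^*$ sends it to $2\beta a_0$.

So, modulo $\Z_2$, the functional $\langle y,\cdot\rangle$ on $C^{12}$ factors through $\beta\bar\Lambda$. Hence $y-K(\alpha u)$ is integral on $C^{12}$ for some $u\in\Lambda$. By \eqref{blocks}, the dual of $C^{12}$ is $2C^8$. Thus
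\begin{equation}\label{eight}
y=2z+K(\alpha u),\qquad z\in C^8,\qquad K^*z=-12\alpha u.
\end{equation}
Therefore $y=2x_N=2x-2x_S$ for some $x\in R^8$, and $y\in R^8$.

\emph{Degree $6$.} We first claim that
\begin{equation}\label{six}
L^6\cap N=\{w(g):g\in2\Gamma^2,\ \tr g\equiv0\bmod4\}.
\end{equation}
The right side lies in $R$ by Lemma \ref{T}. Conversely, let $w(g)\in L^6$ with $g$ traceless. For $a\perp b$ and a hyperbolic pair $e,f\perp a,b$, we have $[\beta a|\beta b]=e\,[\beta a|fb]\in\Lambda C_0^{12}$. So the bilinear form $g$ is integral on all orthogonal pairs $a,b\in\Lambda$. After adding a multiple of $\sq$, we get $g\in2\Gamma^2$. For $c\in\Lambda$, the class $c\,w(g)$ lies in $L^8\cap N$, and $K^*$ sends it to $2(\tr g)\alpha c$. By \eqref{eight} and \eqref{sat} this lies in $8\alpha\Lambda$, which proves \eqref{six}.

Taking leading terms embeds $I_3/A^3$ in $\Gamma^3/\Sym^3\Lambda\cong\bar\Lambda\otimes\bar\Lambda$, where $x^2y/2$ corresponds to $x\otimes y$. By \eqref{ranks}, the image has dimension at most $301$. It contains the $G$-stable subspaces $\frac12\varphi(\Gamma^2)\supset\frac12\varphi(\Gamma_0^2)$, of dimensions $300$ and $299$. The class $\xi$ corresponds to the identity of $\bar\Lambda$.

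Now let $y\in L^6$. Then $2y_S\in A^3$, so \eqref{six} gives $y_N=w(g)$ for some $g\in\Gamma^2$ of even trace. Put $y'=y-T(g)\in I_3$. By Lemma \ref{T}, $(m-1)y'\in L^6$ for all $m\in G$.

Suppose that $y'\notin A^3+\Z_2\xi$. The module $\operatorname{End}(\bar\Lambda)/\langle\mathrm{id}\rangle$ has no nonzero invariants, as one sees by applying reflections. So some $(m_1-1)(m_2-1)y'$ also lies outside $A^3+\Z_2\xi$. By the dimension count, it is $\frac12\varphi(g')$ modulo $A^3$, with $g'\in\Gamma_0^2$. Then $w(g')\in L^6$, so $g'\in2\Gamma^2+\Z_2Q$ by \eqref{six}. This gives $\frac12\varphi(g')\in A^3+\Z_2\xi$, a contradiction.

Hence $y'\in R$ and $T(g)\in L^6$. If $\tr g\equiv2\pmod4$, then $w(2e_1f_1)\in L^6$, contrary to \eqref{six}. So $T(g)\in R$, and $y\in R$.
\end{proof}

\section{Completion of the proof of Theorem \ref{main}}
The statement is invariant under parallel transport, so we may take $Z$ to be O'Grady's resolution. By Lemma \ref{div}, $R$ is a subring of $H^*$. By Propositions \ref{five} and \ref{three}, $R\otimes\Z_p=H^*\otimes\Z_p$ for every odd prime $p$. By Propositions \ref{mid} and \ref{low}, the intersection pairing on $R\otimes\Z_2$ is perfect, so equality also holds for $p=2$. Thus $R=H^*$. The description of $H^4$ is the degree $4$ part of this equality, and the assertion after inverting $10$ is contained in Propositions \ref{five} and \ref{three}. \qed

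\end{document}
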